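# A short proof of existence and gradient regularity for degenerate free transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of De Filippis's existence and $C^{1,\alpha}$ theorems for fully nonlinear free transmission problems with nonhomogeneous degeneracies, with the sharp range of exponents. The usual regularity proof needs a Hölder estimate that is uniform under shifts of the gradient, a compactness argument, and a cutting lemma. We replace all three by one direct comparison with the solution of the homogeneous Dirichlet problem. Existence then follows from the regularity estimate by a fixed point argument.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $F$ be a function on symmetric matrices with $F(0)=0$ and
$$\lambda\operatorname{tr}N\le F(X)-F(X+N)\le\Lambda\operatorname{tr}N\qquad\text{for all }X\text{ and all }N\ge0,$$
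where $0<\lambda\le\Lambda$. The model is $F=-\operatorname{tr}$. For every $m\ne0$, the operator $X\mapsto F(mX)/m$ satisfies the same conditions.

Let $0\le p_+\le q$ and $0\le p_-\le s$. Let $a,b\in C(\Omega)$ be nonnegative, and let $f\in C(\Omega)\cap L^\infty(\Omega)$. With the convention $|\xi|^0=1$, consider
$$\Big[|Du|^{p_+\mathbf 1_{\{u>0\}}+p_-\mathbf 1_{\{u<0\}}}+a(x)\mathbf 1_{\{u>0\}}|Du|^q+b(x)\mathbf 1_{\{u<0\}}|Du|^s\Big]F(D^2u)=f(x).\tag{1}$$
Write
$$H_+(x,\xi)=|\xi|^{p_+}+a(x)|\xi|^q,\qquad H_-(x,\xi)=|\xi|^{p_-}+b(x)|\xi|^s.$$

If $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x$, we call $(D\varphi(x),D^2\varphi(x))$ an *upper jet* of $u$ at $x$. Local minima define *lower jets*.

As in [DF, Definition 3], a function $u\in C(\Omega)$ is a *viscosity solution* of (1) if every upper jet $(\xi,X)$ at every $x\in\Omega$ satisfies
$$\begin{aligned}
H_+(x,\xi)F(X)&\le f(x)&&\text{if }u(x)>0,\\
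H_-(x,\xi)F(X)&\le f(x)&&\text{if }u(x)<0,\\
\min\{F(X),\,H_+(x,\xi)F(X),\,H_-(x,\xi)F(X)\}&\le f(x)&&\text{if }u(x)=0,
\end{aligned}$$
and every lower jet satisfies the reverse inequalities, with $\max$ in place of $\min$.

We say that **$|F(D^2u)|\le\eta$ where $|Du|>t$** if $F(X)\le\eta$ for all upper jets $(\xi,X)$ with $|\xi|>t$, and $F(X)\ge-\eta$ for all lower jets with $|\xi|>t$.

Put $p=\max\{p_+,p_-\}$ and $K=\|f\|_\infty$. If $0<t\le1$ and $|\xi|>t$, then each of $1,H_+,H_-$ is at least $t^p$. Hence every solution of (1) satisfies
$$|F(D^2u)|\le Kt^{-p}\quad\text{where }|Du|>t,\qquad\text{for every }t\in(0,1].\tag{2}$$

### The theorems

**Theorem 1 (existence).** *Suppose $\Omega$ satisfies a uniform exterior sphere condition and $g\in C(\partial\Omega)$. Then (1) has a viscosity solution $u\in C(\overline\Omega)$ with $u=g$ on $\partial\Omega$.*

Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)$ be the exponent in the $C^{1,\bar\alpha}$ estimate for $F(D^2h)=0$, recalled in (C) below.

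**Theorem 2 (regularity).** *Let $u\in C(\Omega)$ be a viscosity solution of (1), or any continuous function satisfying (2) for some $K,p\ge0$. Let*
$$0<\alpha<\bar\alpha,\qquad\alpha\le\frac1{1+p}.$$
*Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$. For every open $\Omega'\Subset\Omega$,*
$$\sup_{\Omega'}|Du|+[Du]_{0,\alpha;\Omega'}\le C\Big(R^{-1-\alpha}\|u\|_{L^\infty(\Omega)}+\max\{K,K^{1/(1+p)}\}\Big),$$
*where $R=\min\{1,\frac12\operatorname{dist}(\Omega',\partial\Omega)\}$ and $C=C(n,\lambda,\Lambda,\alpha)$.*

These contain Theorems 1 and 2 of [DF]. For the exponent there, take $\alpha_0=\min\{\bar\alpha/2,\,1/(1+p)\}$.

### Previous work

Imbert and Silvestre [IS1] proved $C^{1,\alpha}$ regularity for $|Du|^pF(D^2u)=f$. Araújo, Ricarte and Teixeira [ART] found the sharp range of exponents. Huaroto, Pimentel, Rampasso and Święch [HPRS] proved existence and sharp regularity for (1) with $a=b=0$. They observed that regularity depends only on a pair of differential inequalities, equivalent to (2), so their Theorem 2 already yields the regularity above. De Filippis [DF] introduced and treated the full equation (1). Extensions appear in [J], [PS] and [H].

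All proofs of the regularity theorem known to me follow the scheme of [IS1]. Before the final iteration, it has three steps.

1. Prove a Hölder estimate for $u-\xi\cdot x$ that is uniform in $\xi\in\mathbb R^n$, treating small and large $\xi$ separately. This uses the Ishii–Lions method or a measure estimate for equations that hold only for some gradients, such as [IS2].
2. Argue by contradiction and compactness along sequences of solutions, operators and slopes.
3. Show that the limit solves a uniformly elliptic equation. This is the cutting lemma, which perturbs test functions along eigenspaces of their Hessians.

The 2026 papers [H] and [KL], which treat Hamiltonian terms and integrable data, also proceed through uniform Hölder estimates and compactness.

For existence, [HPRS] and [DF] freeze and mollify the phases, add a term $\varepsilon u$, and prove a comparison principle for the resulting variable-exponent equation. They then apply Perron's method and remove the approximations.

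### What is new

The theorems are known. The contribution is a simpler proof.

* Steps 1–3 are replaced by Lemma 3, which is proved by a single doubling of variables. It needs no preliminary modulus of continuity for $u$, no shifted equation, and no compactness argument. It also gives an explicit approximation rate, $\varepsilon=C\sqrt\delta$.
* Existence is deduced from regularity. We freeze the gradient as well as the phase, so the only equation to be solved is $F(D^2u)=k(x)$. No variable-exponent comparison principle or separate Hölder estimate is needed.

Several ingredients are borrowed. Comparison with a homogeneous Dirichlet problem, followed by iteration, is Caffarelli's method [C]. The two cases in Lemma 3 are a quantitative relative of the $|x-y|^4$ device for singular equations [CGG], [JLM]. The boundary barrier is standard, and a fixed point theorem is also used in [HPRS].

## 2. Classical tools

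We use the following facts. None concerns equations that degenerate in the gradient.

**(A) Theorem on sums** [CIL, Theorem 3.2]. Let $u,w$ be continuous and let $P$ be $C^2$. Suppose $u(x)-w(y)-P(x-y)$ has an interior local maximum at $(\bar x,\bar y)$, and put $\xi=DP(\bar x-\bar y)$. Then there are matrices $X\le Y$ such that $(\xi,X)$ is a limit of upper jets of $u$ at points tending to $\bar x$, and $(\xi,Y)$ is a limit of lower jets of $w$ at points tending to $\bar y$.

The inequality $X\le Y$ follows from the matrix inequality in [CIL], because the Hessian of $P(x-y)$ annihilates all vectors $(e,e)$.

**(B) The uniformly elliptic Dirichlet problem** [CKLS, Theorem 1.1], [CIL, §5.C]. Let $U$ be a bounded domain with a uniform exterior sphere condition, and let $k\in C(U)\cap L^\infty(U)$. The equation $F(D^2u)=k$ satisfies the comparison principle. It has a unique viscosity solution in $C(\overline U)$ with any prescribed continuous boundary values.

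**(C) The homogeneous equation** [CC, Corollary 5.7]. There are $\bar\alpha\in(0,1]$ and $C_0\ge1$, depending only on $n,\lambda,\Lambda$, with the following property. If $F(D^2h)=0$ and $|h|\le1$ in $B_r(x)$, then $h$ is $C^1$, and
$$|Dh(x)|\le \frac{C_0}r,\qquad |h(x+z)-h(x)-Dh(x)\cdot z|\le C_0\Big(\frac{|z|}r\Big)^{1+\bar\alpha}\quad\text{for }|z|\le\frac r2.$$
For convex or concave $F$ one may take $\bar\alpha=1$ [CC, Chapter 6].

The last two facts are used only for existence.

**(D) Stability of jets** [CIL, Proposition 4.3]. If continuous functions $u_j$ converge locally uniformly to $u$, then every upper jet of $u$ at $x$ is a limit of upper jets of $u_j$ at points $x_j\to x$. The same holds for lower jets.

**(E) Schauder–Tychonoff theorem.** A continuous map of a Fréchet space into itself with relatively compact range has a fixed point. This is [R, Theorem 5.28], applied to the closed convex hull of the range, which is compact.

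## 3. The comparison lemma

**Lemma 3.** *There is $c=c(n,\lambda,\Lambda)>0$ with the following property. Let $0<\varepsilon\le1$ and $\delta=c\varepsilon^2$. Suppose $u\in C(\overline B_1)$ satisfies $|u-\ell|\le1$ for some affine function $\ell$, and*
$$|F(D^2u)|\le\delta\quad\text{where }|Du|>\delta.$$
*Let $h$ solve $F(D^2h)=0$ in $B_1$ with $h=u$ on $\partial B_1$. Then $|h-\ell|\le1$ and $|u-h|\le\varepsilon$ in $B_1$.*

We will compare $u$ with a strict supersolution $w$, using a penalty that at each point has either a large gradient or a small Hessian. In the first case the equation for $u$ applies. The second case is ruled out by $w$ alone.

**Proof.** Comparison with $\ell\pm1$ gives $|h-\ell|\le1$. Set
$$\kappa=\frac{\lambda}{100\,n\Lambda},\qquad L=C_0+2,\qquad c=\frac12\min\Big\{n\Lambda\kappa,\ \frac{\kappa^2}{10L}\Big\}.$$
The function $\psi(x)=\sqrt{1-|x|^2}$ satisfies
$$|D\psi|\le\psi^{-1},\qquad -D^2\psi=\frac I\psi+\frac{x\otimes x}{\psi^3}\ge0,\qquad\operatorname{tr}(-D^2\psi)\ge\psi^{-3}.$$
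We prove that $u\le h+\varepsilon\psi$. The lower bound follows by applying this to $-u$ and the operator $-F(-X)$.

Suppose instead that $u-h-\varepsilon\psi$ has a positive maximum. It is attained at a point $x_0\in B_1$.

*Step 1: a strict supersolution.* Put
$$d=\frac{1-|x_0|}3,\qquad\mu=\kappa\varepsilon d^{-3/2},\qquad w(x)=h(x)+\varepsilon\psi(x)+\mu|x-x_0|^2.$$
By the choice of $x_0$,
$$u(x)-u(x_0)\le w(x)-w(x_0)-\mu|x-x_0|^2\qquad\text{in }B_1.\tag{3}$$
In the ball $B=B_{2d}(x_0)$ we have $d\le1-|x|\le5d$, and hence $d\le\psi^2\le10d$. Ellipticity gives, in the viscosity sense,
$$F(D^2w)\ge\lambda\varepsilon(10d)^{-3/2}-2n\Lambda\mu\ge n\Lambda\mu\qquad\text{in }B.\tag{4}$$
Applying (C) to $h-\ell$ on balls of radius $d$, we also get
$$|Dw-D\ell|\le \frac{C_0}d+d^{-1/2}+4\mu d\le\frac Ld\qquad\text{in }B.\tag{5}$$

*Step 2: doubling the variables.* Put
$$\rho=\frac{\mu d^3}{2L}\le d,\qquad P(z)=-\delta\rho\,\log\Big(1-\frac{|z|^2}{\rho^2}\Big)\quad\text{for }|z|<\rho.$$
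Consider
$$\Phi(x,y)=u(x)-w(y)-P(x-y)\qquad\text{on }\{|x-x_0|\le d,\ |x-y|<\rho\}.$$
On this set both $x$ and $y$ lie in $B$. Since $P(z)\to\infty$ as $|z|\to\rho$, the function $\Phi$ attains its maximum at some $(\bar x,\bar y)$.

Let $z=\bar x-\bar y$. The inequality $\Phi(\bar x,\bar x-z)\ge\Phi(x_0,x_0-z)$ reads
$$u(\bar x)-u(x_0)\ge w(\bar x-z)-w(x_0-z).$$
Together with (3), it gives
$$\mu|\bar x-x_0|^2\le\big[w(\bar x)-w(\bar x-z)\big]-\big[w(x_0)-w(x_0-z)\big].$$
The right side is unchanged if $w$ is replaced by $w-\ell$. By (5) it is therefore at most $2L|z|/d<\mu d^2$. Thus $|\bar x-x_0|<d$, and the maximum is interior.

*Step 3: the contradiction.* With $\zeta=z/\rho$,
$$DP(z)=\frac{2\delta\zeta}{1-|\zeta|^2},\qquad D^2P(z)=\frac\delta\rho\left(\frac{2I}{1-|\zeta|^2}+\frac{4\,\zeta\otimes\zeta}{(1-|\zeta|^2)^2}\right).$$

If $|\zeta|>\frac12$, then $|DP(z)|>\delta$. Take $X\le Y$ from (A). By (4), the hypothesis on $u$, and the continuity of $F$,
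$$n\Lambda\mu\le F(Y)\le F(X)\le\delta.$$
Since $\mu\ge\kappa\varepsilon^2$, this gives $\delta\ge n\Lambda\kappa\varepsilon^2$.

If $|\zeta|\le\frac12$, then $0\le D^2P(z)\le(5\delta/\rho)I$. The function $y\mapsto w(y)+P(\bar x-y)$ has a local minimum at $\bar y$, so (4) gives
$$n\Lambda\mu\le F(-D^2P(z))\le\frac{5n\Lambda\delta}\rho.$$
Hence
$$\delta\ge\frac{\mu\rho}5=\frac{\mu^2d^3}{10L}=\frac{\kappa^2\varepsilon^2}{10L}.$$

Both cases contradict $\delta=c\varepsilon^2$. ∎

The distance $d$ cancels in the last display. This is why no modulus of continuity for the boundary values of $u$ is needed.

## 4. Proof of Theorem 2

We may assume that $u$ is bounded, since the regularity assertion is local. We may also assume $K>0$, since the case $K=0$ follows by letting $K\downarrow0$.

Choose $\theta\in(0,\frac12]$ with $C_0\theta^{1+\bar\alpha}\le\frac12\theta^{1+\alpha}$. Let $\delta$ be given by Lemma 3 for $\varepsilon=\frac12\theta^{1+\alpha}$. Put
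$$\tau=\min\{1,K^{1/(1+p)}\},\qquad M=R^{-1-\alpha}\|u\|_\infty+\delta^{-1}\max\{K,K^{1/(1+p)}\}.$$
Then $\tau\le\delta M$ and $K\tau^{-p}\le\delta M$.

**Claim.** *For $x\in\Omega'$ and $r=\theta^kR$, $k\ge0$, there is an affine function $\ell$ with $|u-\ell|\le Mr^{1+\alpha}$ in $B_r(x)$.*

For $k=0$, take $\ell=0$. Suppose the claim holds at the radius $r$, and set
$$v(y)=\frac{u(x+ry)}{Mr^{1+\alpha}},\qquad\widetilde F(X)=\frac{F(Mr^{\alpha-1}X)}{Mr^{\alpha-1}}.$$
Then $v$ is within $1$ of an affine function on $\overline B_1$. Condition (2) with $t=\tau r^\alpha$ becomes
$$|\widetilde F(D^2v)|\le\frac{K\tau^{-p}}M\,r^{1-\alpha(1+p)}\le\delta\qquad\text{where }|Dv|>\frac\tau M.$$
Since $\tau/M\le\delta$, Lemma 3 applies to $v$ and $\widetilde F$. It gives a solution $h$ of $\widetilde F(D^2h)=0$ that is within $1$ of an affine function and satisfies $|v-h|\le\frac12\theta^{1+\alpha}$.

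By (C), $h$ is within $\frac12\theta^{1+\alpha}$ of its tangent plane at $0$ throughout $B_\theta$. So $v$ is within $\theta^{1+\alpha}$ of an affine function in $B_\theta$. Scaling back proves the claim at the radius $\theta r$.

**Conclusion.** The rest is the standard Campanato argument. By the claim, for every $x\in\Omega'$ and $0<r\le R$ there is an affine $\ell_{x,r}$ with
$$|u-\ell_{x,r}|\le CMr^{1+\alpha}\quad\text{in }B_r(x),\qquad\ell_{x,R}=0.$$
An affine function bounded by $m$ on a ball of radius $r$ has slope at most $m/r$. Hence $|D\ell_{x,r}-D\ell_{x,r'}|\le CMr^\alpha$ for $r/2\le r'\le r$.

Summing over dyadic radii shows that $D\ell_{x,r}$ converges as $r\to0$, with error at most $CMr^\alpha$. It follows that $u$ is differentiable at $x$ and
$$|Du(x)-D\ell_{x,r}|\le CMr^\alpha.$$
Taking $r=R$ gives $|Du|\le CMR^\alpha$ in $\Omega'$.

Finally, let $x,y\in\Omega'$ and $r=|x-y|>0$. If $r\le R/2$, comparing $\ell_{x,2r}$ with $\ell_{y,r}$ on $B_r(y)$ gives $|Du(x)-Du(y)|\le CMr^\alpha$. If $r>R/2$, the same bound follows from $|Du|\le CMR^\alpha$. ∎

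## 5. Proof of Theorem 1

Let $E=C(\overline\Omega)\cap C^1(\Omega)$. It is a Fréchet space under uniform convergence of functions on $\overline\Omega$ and locally uniform convergence of their gradients. For $K,p\ge0$, let $\Sigma(K,p)$ be the set of all $u\in C(\overline\Omega)$ that satisfy (2) and equal $g$ on $\partial\Omega$.

**Step 1: each $\Sigma(K,p)$ is a relatively compact subset of $E$.**

Fix $y\in\partial\Omega$. By shrinking an exterior ball, choose $B_r(z)$ with $\overline B_r(z)\cap\overline\Omega=\{y\}$. Put
$$\gamma=n\Lambda/\lambda,\qquad\beta(x)=r^{-\gamma}-|x-z|^{-\gamma}.$$
Then $\beta(y)=0$, $\beta>0$ on $\overline\Omega\setminus\{y\}$, and $D\beta\ne0$ on $\overline\Omega$. With $e=(x-z)/|x-z|$,
$$D^2\beta=\gamma|x-z|^{-\gamma-2}\big(I-(\gamma+2)e\otimes e\big).$$
Ellipticity gives $\pm F(\pm ND^2\beta)\ge2\lambda N\gamma|x-z|^{-\gamma-2}$ for every $N>0$.

Given $\eta>0$, choose $N$ so large that
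$$|g-g(y)|\le\eta+N\beta\ \text{ on }\partial\Omega,\qquad N|D\beta|>1\ \text{ and }\ \pm F(\pm ND^2\beta)>K\ \text{ in }\Omega.$$
Let $u\in\Sigma(K,p)$. By (2) with $t=1$, the function $u-N\beta$ has no interior maximum, and $u+N\beta$ has no interior minimum. Therefore
$$|u-g(y)|\le\eta+N\beta\qquad\text{on }\overline\Omega.$$

So $\Sigma(K,p)$ is uniformly bounded and is equicontinuous at every boundary point. Theorem 2 gives uniform interior $C^{1,\alpha}$ bounds. The Arzelà–Ascoli theorem completes the step.

**Step 2: approximate solutions.**

Now let $K=\|f\|_\infty$ and $p=\max\{p_+,p_-\}$. For $j\ge1$, put $\chi_j(\sigma)=\min\{1,\max\{j\sigma,0\}\}$ and
$$H_j(x,\sigma,\xi)=\frac1j+\chi_j(\sigma)H_+(x,\xi)+\big(1-\chi_j(\sigma)\big)H_-(x,\xi).$$
For $v\in E$, the function $k_v=f/H_j(\cdot,v,Dv)$ is continuous in $\Omega$ and bounded by $jK$. By (B), we may define $Tv$ as the solution of
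$$F(D^2u)=k_v\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.$$
The range of $T$ lies in $\Sigma(jK,0)$, so it is relatively compact in $E$.

The map $T$ is continuous. Indeed, if $v_i\to v$ in $E$, then $k_{v_i}\to k_v$ locally uniformly. By (D), every subsequential limit of $Tv_i$ solves the problem defining $Tv$. By uniqueness, it equals $Tv$.

By (E), $T$ has a fixed point $u_j$. Since $u_j$ is $C^1$, each of its jets $(\xi,X)$ at $x$ has $\xi=Du_j(x)$. Thus its upper jets satisfy
$$H_j(x,u_j(x),\xi)\,F(X)\le f(x),\tag{6}$$
and its lower jets satisfy the reverse inequality.

**Step 3: the limit.**

We have $H_j\ge t^p$ whenever $0<t\le1$ and $|\xi|>t$. Hence every $u_j$ belongs to $\Sigma(K,p)$. By Step 1, a subsequence converges in $E$ to some $u$, and $u=g$ on $\partial\Omega$.

Let $(\xi,X)$ be an upper jet of $u$ at $x\in\Omega$. By (D), it is a limit of upper jets of $u_j$ at points $x_j\to x$. Along a further subsequence, $\chi_j(u_j(x_j))\to\chi\in[0,1]$. Here $\chi=1$ if $u(x)>0$, and $\chi=0$ if $u(x)<0$. Passing to the limit in (6) gives
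$$\chi\,H_+(x,\xi)F(X)+(1-\chi)\,H_-(x,\xi)F(X)\le f(x).$$
If $u(x)\ne0$, this is the required inequality. If $u(x)=0$, it implies the required one, because a minimum is at most any convex combination. Lower jets are treated in the same way. Thus $u$ is a viscosity solution of (1). ∎
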